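\documentclass[10pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\Sign{\operatorname{Sign}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\begin{document}
\title{Aspherical fillings of graph manifolds and the Meyer function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which 3-manifolds are $\pi_1$-injective boundaries of aspherical 4-manifolds with vanishing $L^2$-Betti numbers, and hence with Euler characteristic zero. We answer this for a class of graph manifolds which contains all flat manifolds, all Sol manifolds, all torus bundles and all mapping tori of multitwists. The cobordism group of this class is cyclic of order six, and a refinement of the Meyer function is a complete invariant. In particular, a torus bundle bounds if and only if its monodromy lies in the commutator subgroup of $PSL_2(\Z)$. We also show that every manifold in the class has an aspherical filling of Euler characteristic between zero and three.
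\end{abstract}
\tableofcontents

\section{Introduction}
All manifolds in this paper are smooth, compact and oriented. They may be disconnected, and ``aspherical'' and ``$\pi_1$-injective'' are understood componentwise. Let $Y$ be a closed aspherical 3-manifold. An \emph{aspherical filling} of $Y$ is an aspherical 4-manifold $W$ whose boundary is $Y$ and is $\pi_1$-injective. Davis, Januszkiewicz and Weinberger \cite{DJW} proved that such a filling always exists.

Edmonds \cite{Ed} constructed closed aspherical 4-manifolds of odd Euler characteristic by filling torus bundles, and raised the problem of how small the Euler characteristic of a filling can be. L\"oh, Moraschini and Raptis \cite{LMR} related the existence of fillings with $\chi(W)=0$, for $Y$ with amenable fundamental group, to Gromov's question on simplicial volume. Capovilla \cite{Ca} considers the existence of such fillings after passing to a finite covering of $Y$. Here we study the problem for $Y$ itself.

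We call an aspherical filling \emph{admissible} if all its $L^2$-Betti numbers vanish. An admissible filling has $\chi(W)=0$. The converse holds whenever the double of $W$ satisfies the Singer conjecture. Let $\rho(Y)$ be the Cheeger--Gromov invariant of the universal covering, and put
\[
d(Y):=\rho(Y)+b_0(Y)+b_1(Y)\in\R/2\Z .
\]
On torus bundles $\rho$ is, up to sign, the function of Meyer \cite{Me} which cobounds the signature cocycle of $SL_2(\Z)$.

We prove that $d(Y)$ obstructs admissible fillings, and that it is the only obstruction if $Y$ is a \emph{balanced} graph manifold (Theorem \ref{main}). This means that the singular fibers of $Y$ cancel in the sense of Definition \ref{bal}. The following cases can be stated without $d$.

\begin{theorem}\label{examples}
\begin{enumerate}
\item The torus bundle with monodromy $A\in SL_2(\Z)$ has an admissible filling if and only if $A$ maps to zero in $H_1(PSL_2(\Z))\cong\Z/6$. In particular, the circle bundle over the torus with Euler number $n$ has one if and only if $6$ divides $n$.
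\item Exactly two of the six orientable flat 3-manifolds have admissible fillings, namely the torus bundles with monodromy $\pm I$.
\item Let $c_1,\dots,c_k$ be disjoint essential simple closed curves on a closed connected surface of positive genus. The mapping torus of the multitwist $t_{c_1}^{n_1}\cdots t_{c_k}^{n_k}$ has an admissible filling if and only if $6$ divides $n_1+\dots+n_k$.
\end{enumerate}
\end{theorem}

Our results fall short of a full solution of the amenable case in two respects. First, for Nil manifolds whose Seifert Euler number lies in $\pm\frac13+\Z$, we deduce from $d(Y)=0$ only that three copies of $Y$ bound. All other aspherical 3-manifolds with amenable fundamental group are settled in Corollary \ref{amen}. Second, the obstruction is proved for admissible fillings, and not for all fillings with $\chi=0$. We show in Proposition \ref{GL} that an exception among balanced manifolds would disprove the conjectured inequality $|\Sign X|\le\chi(X)$ for closed aspherical 4-manifolds.

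Cobordisms obtained from bundles over surfaces and from regluing along tori were used by Foozwell and Rubinstein \cite{FR} and by Edmonds \cite{Ed}; Lemma \ref{swap} is a version of their construction. The use of a signature defect to obstruct geometric fillings goes back at least to Long and Reid \cite{LR}.

Section 2 defines the cobordism group and the invariant $d$, and computes both for torus bundles. Section 3 reduces balanced graph manifolds to torus bundles, and then treats amenable fundamental groups and fillings which are not admissible.

\section{The invariant $d:\Omega\to\R/2\Z$}
\subsection{Construction of the invariant}
We recall three standard facts.

\begin{itemize}
\item[(F1)] The total space of a finite graph of aspherical spaces with $\pi_1$-injective attaching maps is aspherical. The vertex spaces are $\pi_1$-injective in it, and reduced loops are not null-homotopic \cite{SW}.
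\item[(F2)] If moreover all vertex and edge spaces are $L^2$-acyclic, that is, have vanishing $L^2$-Betti numbers, then so is the total space. A finite aspherical complex is $L^2$-acyclic if its fundamental group has an infinite amenable normal subgroup, or if it has an $L^2$-acyclic finite covering \cite{Lu}. Aspherical 3-manifolds with empty or toral boundary are $L^2$-acyclic, by \cite{LL} and geometrization.
\item[(F3)] There is a real-valued diffeomorphism invariant $\rho$ of closed oriented 3-manifolds, additive under disjoint union and satisfying $\rho(-Y)=-\rho(Y)$, such that
\[
\rho(\partial W)=\Sign^{(2)}W-\Sign W
\]
for every 4-manifold $W$ with $\pi_1$-injective boundary \cite{CG,CW}. Here $\Sign^{(2)}$ is the $L^2$-signature of the universal covering. It vanishes if $W$ is $L^2$-acyclic.
\end{itemize}

By (F1), gluing aspherical fillings along boundary components gives an aspherical filling of the remaining boundary. Euler characteristics add under this operation, and by (F2) admissibility is preserved.

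Call two closed aspherical 3-manifolds $Y$ and $Y'$ \emph{cobordant} if $Y\amalg -Y'$ has an admissible filling. Since $Y\times[0,1]$ is admissible, this is an equivalence relation. The classes $[Y]$ form an abelian group $\Omega$ under disjoint union. By definition, $[Y]=0$ if and only if $Y$ has an admissible filling.

\begin{lemma}\label{formula}
For every aspherical filling $W$ of $Y$,
\[
d(Y)\equiv\Sign^{(2)}W+\chi(W)\pmod 2 .
\]
Hence $d$ defines a homomorphism $\Omega\to\R/2\Z$.
\end{lemma}
\begin{proof}
We use rational coefficients. Let $J$ be the image of $H_2(W)\to H_2(W,Y)$. The intersection form is nondegenerate on $J$, so $\dim J\equiv\Sign W \pmod 2$. The dimensions in the exact sequence
\begin{multline*}
0\to J\to H_2(W,Y)\to H_1(Y)\to H_1(W)\to H_1(W,Y)\\
\to H_0(Y)\to H_0(W)\to H_0(W,Y)\to0
\end{multline*}
have even sum, and $\dim H_i(W,Y)=b_{4-i}(W)$. Therefore
\[
b_0(Y)+b_1(Y)\equiv\Sign W+\chi(W)\pmod 2 .
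\]
Adding the equation in (F3) gives the formula. Its right side vanishes when $W$ is admissible. Since $d$ is additive and $d(-Y)=-d(Y)$ in $\R/2\Z$, the last assertion follows.
\end{proof}

\subsection{Torus bundles and the nontriviality of the invariant}
Let $T_A$ denote the mapping torus of $A\in SL_2(\Z)$. Put
\[
U:=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \nu:=[T_U]\in\Omega .
\]

\begin{proposition}\label{torus}
The map $A\mapsto[T_A]$ is a homomorphism, and it induces an isomorphism
\[
H_1(PSL_2(\Z))\cong\Z\nu\cong\Z/6 .
\]
Moreover $d(\nu)=\pm\frac13$, so that $d$ is injective on $\Z\nu$.
\end{proposition}
\begin{proof}
A torus bundle over a sphere with at least three holes is an aspherical filling of its boundary, and it is admissible by (F2). Taking three holes, we get $[T_{AB}]=[T_A]+[T_B]$.

The map $(x,y)\mapsto(x+\frac12,-y)$ of $\R^2/\Z^2$ commutes with $-I$. It therefore defines a free orientation reversing involution $\iota$ of $T_{-I}$. The twisted interval bundle
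\[
(T_{-I}\times[-1,1])/\bigl((p,t)\sim(\iota p,-t)\bigr)
\]
is an admissible filling of $T_{-I}$. So our homomorphism factors through $H_1(PSL_2(\Z))$, which is cyclic of order six and generated by $U$.

It remains to compute $d(\nu)$. Take a rational elliptic surface with twelve nodal fibers; its signature is $-8$. Remove a fibered neighborhood of each nodal fiber. The second homology of such a neighborhood is generated by the fiber class, so its signature is zero. By Novikov additivity, we are left with a torus bundle of signature $-8$ over a sphere with twelve holes. Its boundary consists of twelve copies of $T_{U^\varepsilon}$, where $\varepsilon=\pm1$ is fixed by the orientation conventions. Hence (F3) gives $12\rho(T_{U^\varepsilon})=8$. Since $b_1(T_{U^\varepsilon})=2$,
\[
\varepsilon\, d(\nu)=\tfrac23+1+2\equiv-\tfrac13\pmod 2 .
\]
This element of $\R/2\Z$ has order six, which completes the proof.
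\end{proof}

\section{Fillings of graph manifolds}
By a \emph{graph manifold} we mean a closed aspherical 3-manifold which is cut into Seifert manifolds by a family, possibly empty, of disjoint incompressible tori. We may and do assume that the base orbifolds are orientable. Indeed, one can cut off the part lying over a M\"obius band, and this part also fibers over a disk with two cone points of order two.

A Seifert piece is then obtained from a product $S\times S^1$, where $S$ is an oriented surface, by Dehn filling some boundary tori $c_i\times S^1$ along slopes $\alpha_i[c_i]+\beta_i[S^1]$. We call $\beta_i/\alpha_i\in\Q/\Z$ the \emph{type} of the corresponding fiber. It does not depend on the product structure or on the orientation of the fibers, and it changes sign with the orientation of the 3-manifold.

\begin{definition}\label{bal}
Let $\mathcal A$ be the abelian group with generators $\langle r\rangle$, $r\in\Q/\Z$, and relations
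\begin{gather*}
\langle0\rangle=0,\qquad \langle r\rangle+\langle -r\rangle=0,\\
3\langle\tfrac13\rangle=0,\qquad
\langle\tfrac12\rangle+2\langle\tfrac14\rangle=0,\qquad
\langle\tfrac12\rangle+\langle\tfrac13\rangle+\langle\tfrac16\rangle=0 .
\end{gather*}
A graph manifold is \emph{balanced} if, for some decomposition as above, the types $r_1,\dots,r_k$ of all its singular fibers satisfy $\sum_i\langle r_i\rangle=0$ in $\mathcal A$.
\end{definition}

For example, a graph manifold without singular fibers is balanced. This includes all torus bundles and all mapping tori of multitwists.

\begin{theorem}\label{main}
The classes of balanced graph manifolds form the subgroup $\Z\nu\cong\Z/6$ of $\Omega$. A balanced graph manifold $Y$ has an admissible filling if and only if $d(Y)=0$.
\end{theorem}

\subsection{Proof of the main theorem}
We need two kinds of admissible cobordisms.

For the first, let $Y$ be a closed aspherical 3-manifold. Let $j_1,j_2:T^2\times[-1,1]\to Y$ be orientation preserving $\pi_1$-injective embeddings with disjoint images, and let $Y_0$ be the closure of the complement of these images. Form $Y'$ from $Y_0$ by attaching two copies of $T^2\times[-1,1]$. One copy joins $j_1(x,-1)$ to $j_2(x,1)$, and the other joins $j_2(x,-1)$ to $j_1(x,1)$. We say that $Y'$ is obtained by \emph{switching} along the two tori.

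\begin{lemma}\label{swap}
$Y'$ is aspherical and $[Y']=[Y]$.
\end{lemma}

For the second, let $Y$ be a closed connected aspherical Seifert manifold with orientable base. Let $T_0$ be a torus with one hole. Form $Y^+$ by replacing a neighborhood $D^2\times S^1$ of a regular fiber with $T_0\times S^1$. This raises the genus of the base by one.

\begin{lemma}\label{handle}
$[Y^+]=[Y]$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{swap}]
The components of $Y_0$ are aspherical and have $\pi_1$-injective boundary, so $Y'$ is aspherical by (F1).

Let $O$ be the oriented saddle cobordism from two oriented intervals to the same intervals with their terminal points exchanged. It is an octagon with two bottom sides, two top sides and four vertical sides. Put
\[
W:=(Y_0\times[0,1])\cup(T^2\times O),
\]
where $\partial Y_0\times[0,1]$ is identified with the part of $T^2\times O$ over the vertical sides. Then $\partial W=Y'\amalg-Y$.

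The manifold $W$ is a graph of spaces. Its vertex spaces are the components of $Y_0\times[0,1]$ and the space $T^2\times O$, and it has four edge spaces, each homotopy equivalent to a torus. So $W$ is aspherical and $L^2$-acyclic.

The manifold $Y$ is a graph of spaces with the same four edges, in which the vertex $T^2\times O$ is replaced by two vertices of valence two. The inclusion $Y\to W$ is bijective on edges and induces isomorphisms on all vertex groups and edge groups. It therefore sends reduced loops to reduced loops, and is $\pi_1$-injective. The same argument applies to $Y'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{handle}]
Let $B$ be the base orbifold. It is Euclidean or hyperbolic, so it has a finite covering $S\to B$ by a closed surface of positive genus. The pullback of $Y$ to $S$ is a circle bundle.

In the nonsingular part of $B\times(0,1)$ choose a knot $K$ which represents an element of infinite order in the orbifold fundamental group. Remove an open tubular neighborhood of $K$. Choose a properly embedded arc $a$ in the nonsingular part, joining the new boundary torus to $B\times\{1\}$. Let $a'$ be obtained by tying a small trefoil in $a$. Let $W\subset Y\times[0,1]$ be the preimage of the exterior of $K\cup a'$. The union of the removed neighborhoods is a solid torus which meets $B\times\{1\}$ in a disk, and a trivialization of the circle bundle over this disk extends over the solid torus. Hence $\partial W=Y^+\amalg-Y$.

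Let $M_0$, $M_1$ and $M_2$ be the preimages in $S\times[0,1]$ of the exteriors of $K$, $K\cup a$ and $K\cup a'$, respectively. A finite covering of $W$ is a circle bundle over $M_2$. It suffices to show that $M_2$ is aspherical with $\pi_1$-injective boundary. Indeed, the circle bundle is then admissible. The same follows for $W$, because $\pi_1Y$ and $\pi_1Y^+$ are torsion-free. The surface $S\times\{0\}$ is $\pi_1$-injective even in $S\times[0,1]$, so only the other boundary component of $M_2$ needs attention.

No component of the preimage of $K$ is null-homotopic in $S\times[0,1]$. Hence none lies in a ball, and $M_0$ is irreducible. Its boundary is incompressible: this is clear for $S\times\{0,1\}$, and for the tori around the link it holds because $M_0$ is not a solid torus.

The manifold $M_1$ is obtained from $M_0$ by drilling out the lifts of $a$. A sphere in $M_1$ bounds a ball in $M_0$, and this ball misses the lifts since they end on $\partial M_0$. So $M_1$ is irreducible, and hence aspherical.

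Let $R$ be a component of $\partial M_0$ other than $S\times\{0\}$, and let $R^\circ=R\cap M_1$. We claim that $R^\circ$ is incompressible in $M_1$. Let $\Delta\subset M_1$ be a properly embedded disk with boundary in $R^\circ$. Then $\partial\Delta$ bounds a disk $\Delta'\subset R$, and $\Delta\cup\Delta'$ bounds a ball in $M_0$. A lift of $a$ with one end in $\Delta'$ would lie in this ball and so would have both ends in $\Delta'$. This is impossible, since its ends lie on different components of $\partial M_0$. Thus $\Delta'\subset R^\circ$, as claimed. By the loop theorem $R^\circ$ is $\pi_1$-injective in $M_1$. Since $R$ has positive genus, the annuli $A_j\subset\partial M_1$ around the lifts of $a$ are $\pi_1$-injective too.

Now $M_2$ is obtained from $M_1$ by attaching a trefoil exterior $X_j$ along each $A_j$, which is identified with a meridional annulus in $\partial X_j$. So $M_2$ is aspherical by (F1). The boundary component in question is the union of the surfaces $R^\circ$ and the annuli $A_j'=\overline{\partial X_j-A_j}$. An essential loop on it can be homotoped either into some $R^\circ$, or to a loop which alternates between
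\begin{itemize}
\item arcs crossing some $A_j'$, and
\item paths in some $R^\circ$ which are not homotopic, relative to their ends, into $\partial R^\circ$.
\end{itemize}
In the first case the loop is essential in $M_2$ by the claim and (F1). Consider the second case. An arc crossing $A_j'$ is not homotopic into $A_j$ within $X_j$, because the longitude of the trefoil is not a power of its meridian. A path in $R^\circ$ with both ends on the same $A_j$ has both ends on the same boundary circle of $A_j$, because the two circles lie on different surfaces $R$. Since $R^\circ$ is $\pi_1$-injective, such a path is not homotopic into $A_j$ within $M_1$. So the loop is reduced in the graph of spaces $M_2$, and it is essential by (F1).
\end{proof}

We apply Lemma \ref{swap} to an incompressible torus in $Y$ and a fiber of a separate copy of $T_A$. The result is the manifold $Y_A$ obtained by cutting $Y$ along the torus and regluing by $A$. Thus
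\begin{equation}\label{reglue}
[Y_A]=[Y]+[T_A].
\end{equation}
In particular, regluing does not change the class in $\Omega/\Z\nu$.

For $r=\beta/\alpha\in\Q$, let $F(r)$ be the Dehn filling of $T_0\times S^1$ along the slope $\alpha[\partial T_0]+\beta[S^1]$. Then $F(0)=T^3$ and $F(-r)=-F(r)$. The manifold $F(r+1)$ is obtained from $F(r)$ by regluing a nonseparating vertical torus by a conjugate of $U^{\pm1}$. Hence
\begin{equation}\label{shift}
[F(r+1)]=[F(r)]\pm\nu ,
\end{equation}
and the class $f(r)$ of $F(r)$ in $\Omega/\Z\nu$ depends only on $r\in\Q/\Z$.

\begin{lemma}\label{sum}
If the singular fibers of a graph manifold $Y$ have types $r_1,\dots,r_k$, then the class of $Y$ in $\Omega/\Z\nu$ is $\sum_if(r_i)$.
\end{lemma}
\begin{proof}
Let $Z=(T^3)^+$. It is the union of two copies of $T_0\times S^1$ along an incompressible torus, and $[Z]=[T^3]=0$ by Lemma \ref{handle}.

Switch each torus of the decomposition of $Y$ with the middle torus of a separate copy of $Z$. This separates the Seifert pieces and caps each of their boundary components with $T_0\times S^1$. By \eqref{reglue} we may reglue the caps so that the fibers match. Hence, modulo $\Z\nu$, we may replace each piece by a closed Seifert manifold with the same singular fibers.

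By Lemma \ref{handle} we may make the genus of each base as large as we like. We can then cut each base along essential curves into pieces of positive genus, each containing at most one cone point. Repeat the previous step for the tori over these curves. We obtain closed Seifert manifolds with bases of positive genus and with at most one singular fiber each.

Every such manifold arises from some $F(r)$ by repeating the operation $Y\mapsto Y^+$. Here $r$ represents the type of the singular fiber, and is an integer if there is none. Since $f(0)=0$, Lemma \ref{handle} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We check that $\langle r\rangle\mapsto f(r)$ defines a homomorphism $\mathcal A\to\Omega/\Z\nu$. We already know that $f(0)=0$ and $f(-r)=-f(r)$. Each of the triples
\[
(\tfrac13,\tfrac13,\tfrac13),\qquad(\tfrac12,\tfrac14,\tfrac14),\qquad(\tfrac12,\tfrac13,\tfrac16)
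\]
has integer sum. It is therefore the triple of types of a Seifert manifold over the sphere with Euler number zero. These three manifolds are flat, and are torus bundles with monodromy of order $3$, $4$ and $6$, respectively \cite{Sc}. Their classes lie in $\Z\nu$ by Proposition \ref{torus}, so Lemma \ref{sum} gives the three remaining relations.

If $Y$ is balanced, Lemma \ref{sum} now shows that $[Y]\in\Z\nu$. Conversely, every element of $\Z\nu$ is represented by a torus bundle, which is balanced. Since $d$ is injective on $\Z\nu$, we have $[Y]=0$ if and only if $d(Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Part (1) is Proposition \ref{torus}, since the circle bundle of Euler number $n$ is $T_{U^{\pm n}}$.

For (2), five of the flat manifolds are torus bundles, with monodromies of orders $1,2,3,4,6$. The last three have nontrivial images of finite order in $PSL_2(\Z)\cong\Z/2*\Z/3$, and these survive in the abelianization. The sixth is the Hantzsche--Wendt manifold. It has an orientation reversing diffeomorphism and $b_1=0$, so $\rho=0$ and $d=1$.

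For (3), let $\Sigma$ be the surface. We have $[\Sigma\times S^1]=0$ by Lemma \ref{handle}. The mapping torus is obtained from $\Sigma\times S^1$ by regluing each $c_i\times S^1$ by a conjugate of $U^{\varepsilon n_i}$, with a sign $\varepsilon$ independent of $i$. By \eqref{reglue} its class is $\varepsilon(n_1+\dots+n_k)\nu$.
\end{proof}

\subsection{Amenable fundamental groups}
\begin{corollary}\label{amen}
Let $Y$ be a closed connected aspherical 3-manifold with amenable fundamental group.
\begin{enumerate}
\item Suppose that $Y$ is not a Nil manifold with Euler number in $\pm\frac13+\Z$. Then $Y$ has an admissible filling if and only if $d(Y)=0$.
\item In the excluded case, $Y\amalg Y\amalg Y$ has an admissible filling if and only if $3d(Y)=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
By geometrization $Y$ is a flat, Nil or Sol manifold. So it is a torus bundle, a union of two twisted interval bundles over the Klein bottle, or a Seifert manifold over one of $S^2(3,3,3)$, $S^2(2,4,4)$, $S^2(2,3,6)$; see \cite{Sc}. In the first case $Y$ has a decomposition without singular fibers. In the second it has one with four singular fibers of type $\frac12$. In both cases $Y$ is balanced.

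In the third case the types are
\[
(\pm\tfrac13,\pm\tfrac13,\pm\tfrac13),\qquad(\tfrac12,\pm\tfrac14,\pm\tfrac14)\qquad\text{or}\qquad(\tfrac12,\pm\tfrac13,\pm\tfrac16).
\]
Up to sign, their sum is the Euler number modulo $\Z$. If all signs in the triple agree, then $Y$ is balanced and Theorem \ref{main} applies.

Suppose that the types are $(\frac12,\frac14,-\frac14)$. Lemma \ref{sum} gives $[Y]\in[F(\frac12)]+\Z\nu$, and \eqref{shift} with $r=-\frac12$ gives $2[F(\frac12)]=\pm\nu$. Thus $2[Y]$ is an odd multiple of $\nu$. It follows that $d(Y)\ne0$ and that $Y$ has no admissible filling, in agreement with (1).

For the remaining choices of signs the Euler number lies in $\pm\frac13+\Z$, and the sum of the types in $\mathcal A$ is $\pm\langle\frac13\rangle$. So $Y\amalg Y\amalg Y$ is balanced, and (2) follows.
\end{proof}

\subsection{Fillings which are not admissible}
We first show what would follow if the obstruction $d$ failed for some filling of Euler characteristic zero.

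\begin{proposition}\label{GL}
Suppose that a balanced graph manifold $Y$ with $d(Y)\ne0$ has an aspherical filling $W$ with $\chi(W)=0$. Then some closed connected aspherical 4-manifold $X$ satisfies $|\Sign X|>\chi(X)$.
\end{proposition}
\begin{proof}
Lemma \ref{formula} gives $\Sign^{(2)}W\ne0$. By Theorem \ref{main}, the disjoint union of six copies of $-Y$ has an admissible filling $V$, and $\Sign V=6\rho(Y)$ by (F3). Glue six copies of $W$ to $V$. We obtain a closed aspherical manifold with Euler characteristic zero and with signature
\[
6\Sign W+6\rho(Y)=6\Sign^{(2)}W\ne0 .
\]
At least one of its components has the required property.
\end{proof}

Finally, we bound the Euler characteristic needed to fill a balanced manifold, independently of the number of its Seifert pieces and of its gluing maps.

\begin{corollary}
Every balanced graph manifold $Y$ has an aspherical filling $W$ with
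\[
\chi(W)=\begin{cases}
0&\text{if } d(Y)=0,\\
1&\text{if } d(Y)=\pm\frac23,\\
2&\text{if } d(Y)=\pm\frac13,\\
3&\text{if } d(Y)=1.
\end{cases}
\]
\end{corollary}
\begin{proof}
Attaching an admissible cobordism to a filling does not change its Euler characteristic. So it suffices to fill one representative of each class in $\Z\nu$, up to sign.

Hirzebruch \cite{Hi} constructed a finite volume complex hyperbolic surface as the complement of four disjoint elliptic curves, each of self-intersection $-1$, in an abelian surface blown up at one point. Truncating its cusps gives an aspherical filling $W_1$ with $\chi(W_1)=1$ and $[\partial W_1]=\pm4\nu=\mp2\nu$.

Next cut a closed surface of genus two along two curves $a$ and $b$ into a sphere with four holes. The lantern relation gives curves $x$, $y$, $z$ in this sphere with
\[
t_x\cdot t_y\cdot(t_zt_a^{-2}t_b^{-2})=1 .
\]
The corresponding surface bundle $W_2$ over a pair of pants is an aspherical filling with $\chi(W_2)=2$. Its three boundary monodromies are multitwists whose exponents add up to $-1$. So $[\partial W_2]=\pm\nu$, by the proof of Theorem \ref{examples}(3).

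With suitable orientations, $W_1\amalg W_2$ has boundary of class $3\nu$, and its Euler characteristic is three.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ca} P.~Capovilla, \emph{Aspherical 4-manifolds with positive Euler characteristic and their geography}, arXiv:2511.15577.
\bibitem{CW} S.~Chang and S.~Weinberger, \emph{On invariants of Hirzebruch and Cheeger--Gromov}, Geom. Topol. \textbf{7} (2003), 311--319.
\bibitem{CG} J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. \textbf{21} (1985), 1--34.
\bibitem{DJW} M.~Davis, T.~Januszkiewicz and S.~Weinberger, \emph{Relative hyperbolization and aspherical bordisms: an addendum to ``Hyperbolization of polyhedra''}, J. Differential Geom. \textbf{58} (2001), 535--541.
\bibitem{Ed} A.~L. Edmonds, \emph{Aspherical 4-manifolds of odd Euler characteristic}, Proc. Amer. Math. Soc. \textbf{148} (2020); arXiv:1710.06345.
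\bibitem{FR} B.~Foozwell and H.~Rubinstein, \emph{Four-dimensional Haken cobordism theory}, Illinois J. Math. \textbf{60} (2016), 1--17.
\bibitem{Hi} F.~Hirzebruch, \emph{Chern numbers of algebraic surfaces: an example}, Math. Ann. \textbf{266} (1984), 351--356.
\bibitem{LMR} C.~L\"oh, M.~Moraschini and G.~Raptis, \emph{On the simplicial volume and the Euler characteristic of (aspherical) manifolds}, Res. Math. Sci. \textbf{9} (2022).
\bibitem{LR} D.~D. Long and A.~W. Reid, \emph{On the geometric boundaries of hyperbolic 4-manifolds}, Geom. Topol. \textbf{4} (2000), 171--178.
\bibitem{LL} J.~Lott and W.~L\"uck, \emph{$L^2$-topological invariants of 3-manifolds}, Invent. Math. \textbf{120} (1995), 15--60.
\bibitem{Lu} W.~L\"uck, \emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.
\bibitem{Me} W.~Meyer, \emph{Die Signatur von Fl\"achenb\"undeln}, Math. Ann. \textbf{201} (1973), 239--264.
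\bibitem{Sc} P.~Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. \textbf{15} (1983), 401--487.
\bibitem{SW} P.~Scott and C.~T.~C. Wall, \emph{Topological methods in group theory}, in Homological Group Theory, London Math. Soc. Lecture Note Ser. \textbf{36} (1979), 137--203.
\end{thebibliography}
\end{document}
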